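\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\dimH}{\mathrm{dim}_\mathrm{H}}
\DeclareMathOperator{\supp}{\mathrm{supp}}
\newcommand{\Hm}{\mathscr{H}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Shrinking targets in transversal families]{Shrinking targets in
transversal families:\\ exact dimension and a zero--full law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study transversal families of piecewise expanding interval maps, and
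prove a zero--full law for the Hausdorff measures of the set of
parameters for which a marked orbit hits a shrinking target infinitely
often. In particular, the dimension that Aspenberg and Persson bounded
from both sides equals $1/(1+\alpha)$ for every target in the support of
the invariant measure. Typicality of the marked point is not assumed. We
derive it from transversality alone, together with an asymptotic formula
for the number of hits. For mixing families and more general radii, the
dimension is the supremum of the roots of the pressure equations of the
individual maps.
\end{abstract}

\maketitle

\section{Introduction}

Given a map $T$ of a metric space, a point $y$ and radii $\rho_n\to0$,
the shrinking target problem asks for the size of
\[
\{\,x : d(T^n(x),y)<\rho_n \text{ i.o.}\,\}.
\]
Hill and Velani \cite{HV1,HV2} treated expanding rational maps, and found
the dimension as the root of a pressure equation. For a single
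$\beta$-transformation, the Lebesgue measure was determined by Philipp
\cite{Philipp}, and Hausdorff measures were studied by Coons, Hussain and
Wang \cite{CHW} and by He \cite{He}. A recent survey is \cite{HHL}.

We are concerned with the version in which the map varies. For a family
$T_a$ and a marked point $X(a)$, the sets are now of the form
\[
\{\,a : |T_a^n(X(a))-y|<\rho_n \text{ i.o.}\,\}.
\]
Most is known for the family $x\mapsto\beta x \bmod 1$. The dimension was
found, in increasing generality, by Persson and Schmeling \cite{PS}, by
Li, Persson, Wang and Wu \cite{LPWW}, and by L\"u and Wu \cite{LW}. Later
L\"u, Wang and Wu \cite{LWW} proved that the Lebesgue measure is zero or
full according as $\sum\rho_n$ converges or diverges. These papers use
the combinatorics of $\beta$-expansions.

Non-linear piecewise expanding families were considered by Aspenberg and
Persson \cite{AP}. For the set
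\[
E_\alpha(y)=\{\,a : |T_a^n(X(a))-y|<e^{-\alpha S_n\log|T_a'|}
\text{ i.o.}\,\},
\]
where $S_n$ is the Birkhoff sum along the orbit of $X(a)$, they proved
that
\[
\frac1{1+\alpha}\le\dimH E_\alpha(y)\le s_0 ,
\]
with $s_0$ the root of a pressure function of the family. They showed
that the bounds agree when each $T_a$ has constant slope. Besides
transversality, they assume that the absolutely continuous invariant
measure is unique, with density bounds that are uniform in $a$. Their
lower bound is for an open and dense set of $y$, and it assumes that
$X(a)$ is typical for almost every $a$. Such typicality has been proved
under additional hypotheses: nested symbolic dynamics (Schnellmann
\cite{S1}), mixing with a uniform Lasota--Yorke inequality and a
summability condition (Schnellmann \cite{S2}), or large images (Persson
\cite{Persson}).

In this paper we assume only transversality. We prove that $X(a)$ is
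typical for almost every $a$, and that
\[
\dimH E_\alpha(y)=\frac1{1+\alpha}
\]
for every $y$ in the support of the invariant measures, also when $y$
moves with $a$. This is a special case of a law of Khintchine--Jarn\'ik
type, which gives all the Hausdorff measures for all monotone rates. We
also count the hits, which extends the theorem of \cite{LWW} to general
families and adds an error term. Finally we prove a version of the
formula of Hill and Velani in the parameter space.

The main point of the proofs is that no uniformity in $a$ has to be
assumed. We divide the parameters into countably many classes with
uniform constants, and look only at partition elements that meet a given
class. Their number is controlled by letting expansion compete with
cutting, an idea familiar from Hofbauer \cite[Lemma~13]{Hofbauer} and
from growth lemmas for billiards. On a partition element we compare the
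family with one fixed map, as Benedicks and Carleson \cite{BC} and
Schnellmann \cite{S1,S2} do. The hits are then counted by the variance
method, as in \cite{Philipp}. For the lower bounds, Baire's theorem
provides an interval in which one class is dense. There we use
Beresnevich's argument for regular systems \cite{Beresnevich}, the mass
transference principle \cite{BV}, and approximation by horseshoes.

\section{Statement of results}

Let $I=[a_0,a_1]$, let $T_a\colon[0,1]\to[0,1]$, $a\in I$, and let
$X\colon I\to[0,1]$ be $C^1$.

\begin{assumption}\label{ass:branches}
There are $C^1$ functions $0=b_0<b_1<\dots<b_p=1$ on $I$, and $C^1$
functions $F_i$ on
$D_i=\{(a,x): a\in I,\ b_{i-1}(a)\le x\le b_i(a)\}$, such that
$T_a(x)=F_i(a,x)$ if $b_{i-1}(a)<x<b_i(a)$. At $b_i(a)$ the map is given
by an adjacent branch, the same one for all $a$.
\end{assumption}

\begin{assumption}\label{ass:expanding}
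Each $\partial_xF_i$ is Lipschitz on $D_i$, and
$1<\lambda\le|\partial_xF_i|\le\Lambda$.
\end{assumption}

These correspond to Assumptions 1--3 of \cite{AP}, with the regularity in
$a$ taken uniform in $x$, as in the distortion lemma from \cite{S1} that
is used there. Derivatives of $T_a$ always refer to the branch in use.
Put
\[
\xi_n(a)=T_a^n(X(a)),\qquad q_n(a)=|(T_a^n)'(X(a))| .
\]
We call $a$ \emph{regular} if, for each $n$, the same branch is applied
to $\xi_n(a')$ for all $a'$ near $a$. The chain rule then gives
\begin{equation}\label{eq:R}
R_n(a):=\frac{\xi_n'(a)}{(T_a^n)'(X(a))}
=X'(a)+\sum_{j=0}^{n-1}
\frac{(\partial_aT_a)(\xi_j(a))}{(T_a^{j+1})'(X(a))},
\end{equation}
which converges exponentially fast to a limit $R(a)$.

\begin{assumption}[Transversality]\label{ass:trans}
All but countably many $a\in I$ are regular and satisfy $R(a)\ne0$.
\end{assumption}

This is a pointwise form of Assumption 4 of \cite{AP}, which asks for
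bounds on $|R_n|$ that are uniform in $a$. Assumptions
\ref{ass:branches}--\ref{ass:trans} are in force throughout the paper.

We write acip for absolutely continuous invariant probability measure. A
point $x$ is \emph{typical} for $\mu$ if
$\frac1n\sum_{j<n}\delta_{T_a^j(x)}\to\mu$ weakly. A \emph{dimension
function} is a continuous non-decreasing $f\colon[0,\infty)\to[0,\infty)$
that vanishes only at $0$ and has $f(t)/t$ non-increasing. The associated
Hausdorff measure is $\Hm^f$.

\begin{theorem}\label{the:main}
For almost every $a\in I$, the point $X(a)$ is typical for an ergodic
acip $\mu_a$ of $T_a$.

Let $y\colon I\to[0,1]$ be Lipschitz, let
$\psi\colon[1,\infty)\to(0,\infty)$ be non-increasing, let $f$ be a
dimension function, and put
\[
E(y,\psi)=\{\,a\in I : |\xi_n(a)-y(a)|<\psi(q_n(a))\text{ i.o.}\,\}.
\]
\begin{enumerate}
\item[(i)] If $\sum_{q\ge1}f(\psi(q)/q)<\infty$, then
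$\Hm^f(E(y,\psi))=0$.
\item[(ii)] If $\sum_{q\ge1}f(\psi(q)/q)=\infty$ and $y(a)\in\supp\mu_a$
for almost every $a$, then $\Hm^f(E(y,\psi)\cap J)=\Hm^f(J)$ for every
interval $J\subset I$.
\end{enumerate}
\end{theorem}

The radius in $E_\alpha(y)$ is $q_n^{-\alpha}$, up to a bounded factor
that depends on where the Birkhoff sum starts. Such a factor does not
affect the series, so we obtain the following.

\begin{corollary}\label{cor:dim}
Let $\alpha>0$, let $y$ be Lipschitz with $y(a)\in\supp\mu_a$ for almost
every $a$, and let $J\subset I$ be a non-trivial interval. Then
\[
\dimH(E_\alpha(y)\cap J)=\frac1{1+\alpha},\qquad
\Hm^{1/(1+\alpha)}(E_\alpha(y)\cap J)=\infty .
\]
\end{corollary}

To count the hits we recall the ergodic theory of a single map. Let
$\LL_a$ be the transfer operator of $T_a$ with respect to Lebesgue
measure, and let $\|h\|_{\BV}=\operatorname{var}h+\|h\|_1$. The following
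is classical. See \cite{HK,Rychlik} for (i), \cite{Keller,Kowalski} for
(ii), or \cite[Chapters 7 and 8]{BG} for both.

\begin{proposition}\label{pro:spectral}
For each $a$ there are probability measures $\mu_a^1,\dots,\mu_a^r$ with
densities $\phi_j$, a permutation $\sigma$ with
$\LL_a\phi_j=\phi_{\sigma(j)}$, positive linear functionals $\ell_j$ on
$L^1$ with $\sum_j\ell_j(h)=\int h\dd x$, and an integer $M\ge2$, such
that, with $\theta=1-1/M$:
\begin{enumerate}
\item[(i)] $\|\phi_j\|_{\BV}\le M$ and
$\bigl\|\LL_a^nh-\sum_j\ell_j(h)\phi_{\sigma^n(j)}\bigr\|_{\BV}
\le M\theta^n\|h\|_{\BV}$ for all $n\ge0$;
\item[(ii)] the sets $\Sigma_j(a)=\supp\mu_a^j$ are finite unions of
non-trivial closed intervals, they have disjoint interiors, and
$\phi_j\ge1/M$ almost everywhere on $\Sigma_j(a)$.
\end{enumerate}
The ergodic acips are the averages of the $\mu_a^j$ over the cycles of
$\sigma$.
\end{proposition}

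\begin{theorem}\label{the:count}
For almost every $a$ there is a unique $j$ such that
$\xi_n(a)\in\Sigma_{\sigma^n(j)}(a)$ for all large $n$. Write
$\mu_{a,n}=\mu_a^{\sigma^n(j)}$.

Let $B_n(a)$ be intervals whose endpoints are H\"older continuous in $a$,
with exponent and constant independent of $n$, and put
$\Phi_k(a)=\sum_{n\le k}\mu_{a,n}(B_n(a))$. Then for almost every $a$ and
every $\varepsilon>0$,
\[
\#\{\,n\le k:\xi_n(a)\in B_n(a)\,\}
=\Phi_k(a)+O\bigl(1+\Phi_k(a)^{1/2}\log^{3/2+\varepsilon}(2+\Phi_k(a))\bigr),
\]
where the implied constant does not depend on $k$.
\end{theorem}

If we let $B_n$ be a fixed interval, and run through all intervals with
rational endpoints, we obtain the first statement of
Theorem~\ref{the:main}. The measure $\mu_a$ is the average of $\mu_{a,n}$
over one period.

The hypotheses of Theorem~\ref{the:main} cannot simply be omitted. If
$X(a)=y(a)$ is a fixed point for all $a$, then $R=0$ and $E(y,\psi)=I$.
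If $\psi\to0$, then by Theorem~\ref{the:count} almost no $a$ with
$y(a)\notin\supp\mu_a$ belongs to $E(y,\psi)$. Thus the condition on $y$
in (ii) is necessary for $f(t)=t$. We do not determine the dimension for
targets outside the support.

For other radii the pressure does enter. Let $g_a(x)\ge0$ be given on
each $D_i$ by a continuous function, and put
$S_ng_a=\sum_{j<n}g_a\circ T_a^j$. For a word $w=w_1\dots w_n$ in
$\{1,\dots,p\}$, the \emph{cylinder} $Z_w(a)$ is the set of $x$ with
$b_{w_j-1}(a)<T_a^{j-1}(x)<b_{w_j}(a)$ for $1\le j\le n$.

\begin{definition}
For $s\ge0$, the pressure of $T_a$ is
\[
P_a(s)=\lim_{n\to\infty}\frac1n\log
\sum_{|w|=n,\ Z_w(a)\neq\emptyset}\ \sup_{Z_w(a)}
\bigl(|(T_a^n)'|\,e^{S_ng_a}\bigr)^{-s}.
\]
\end{definition}

The limit exists by submultiplicativity. The function $P_a$ is
continuous, it decreases strictly to $-\infty$, and
$P_a(0)\ge\log\lambda$.

\begin{theorem}\label{the:pressure}
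Suppose that each $T_a$ has a mixing acip with support $[0,1]$, that is,
$r=1$ and $\Sigma_1(a)=[0,1]$. Let $0<\rho_n\le1$ with
$\tau=\liminf(-\frac1n\log\rho_n)<\infty$, and let $s(a)$ be the root of
$P_a(s)=s\tau$. Then, for every Lipschitz $y\colon I\to[0,1]$,
\[
\dimH\{\,a\in I:|\xi_n(a)-y(a)|<\rho_ne^{-S_ng_a(X(a))}\text{ i.o.}\,\}
=\sup_{a\in I}s(a).
\]
\end{theorem}

\section{Examples}

Corollary~\ref{cor:dim} turns the two-sided estimates of
\cite[Section~3]{AP} for generalised $\beta$-transformations, tent maps
and Markov maps into equalities. We add a few cases in which
transversality is quick to check.

If $b_i$, $F_i$ and $X$ are real analytic, then all but countably many
parameters are regular. Indeed, on an interval where the first $n$
branches do not change, $\xi_n-b_i$ either vanishes identically or has
finitely many zeros. In the families below we restrict to compact
intervals on which the number of branches is constant.

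\subsection{Fixed map}
If $T_a=T$ and $X(a)=a$, then $R=1$. Hence the theorems apply to a single
piecewise expanding map, with no Markov property.

\subsection{$\boldsymbol{\beta}$-transformations}
Let $T_\beta(x)=\beta x+\gamma\bmod1$ with $\gamma$ fixed, and let
$X\equiv x_0\in(0,1]$. All terms of \eqref{eq:R} are non-negative, so
$R\ge x_0/\beta$. If $\gamma=0$, the invariant density is bounded above
and below on $[0,1]$, and Theorem~\ref{the:count} contains the zero--full
law of \cite{LWW}.

\subsection{Negative $\boldsymbol{\beta}$-transformations}
Let $T_\beta(x)=-\beta x\bmod1$ and $X\equiv1$. Then
\[
\beta R(\beta)=\sum_{j\ge0}\xi_j(\beta)(-\beta)^{-j}
\ge1-\frac{\beta}{\beta^2-1},
\]
which is positive for $\beta>(1+\sqrt5)/2$. Hence
Theorems~\ref{the:main} and \ref{the:count} hold for the orbit of $1$ in
this whole range. The corresponding result of \cite{AP} needs
$\beta>(5+\sqrt{41})/4$ and a rapidly moving $X$.

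\section{Bounded distortion}

The letters $C$ and $c$ denote positive constants that may change from
line to line. They may depend on the data in the theorems, and on the
interval $U$ and the class $K$ introduced below. They do not depend on
times, partition elements or scales. We write $|A|$ for the Lebesgue
measure of $A$.

Extend each $F_i(a,\cdot)$ affinely to a $C^1$ map of $\mathbb R$, and
let $G_i(a,\cdot)$ be its inverse. For a word $w$, let $G_w(a,\cdot)$ be
the composition $G_{w_1}\circ\dots\circ G_{w_n}$. Its inverse agrees with
$T_a^n$ on $Z_w(a)$. The $G_i(a,\cdot)$ are $\lambda^{-1}$-contractions,
and some compact interval containing $[0,1]$ is mapped into itself by all
of them. On that interval they are Lipschitz in $a$. Summing a geometric
series, we get
\begin{equation}\label{eq:G}
|G_w(a,x)-G_w(a',x')|\le C|a-a'|+\lambda^{-|w|}|x-x'|,
\qquad x,x'\in[0,1].
\end{equation}
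The cylinder $Z_w(a)$ is the intersection of the intervals
$(b_{w_j-1}(a),b_{w_j}(a))$ pulled back by $G_{w_1\dots w_{j-1}}$. Hence
\[
Z_w(a)=\{\,x: z_w^-(a)<x<z_w^+(a)\,\},
\]
where the functions $z_w^\pm$ are Lipschitz, uniformly in $w$.

\begin{lemma}\label{lem:distortion}
Let $a_*\in(a_0,a_1)$ be regular with $R(a_*)\ne0$. There are $N\ge1$ and
arbitrarily small open intervals $U\ni a_*$ on which the first $N$
branches do not change, and for which the following holds.

Let $\PP_N=\{U\}$, and let $\PP_{n+1}$ consist of the components of the
sets $\{a\in\omega:\xi_n(a)\ne b_i(a)\text{ for all }i\}$,
$\omega\in\PP_n$. Then each $\omega\in\PP_n$ is cut at finitely many
points, into at most one piece for each branch, and for $a,a'\in\omega$,
\[
c\le|R_n(a)|\le C,\qquad
|\log q_n(a)-\log q_n(a')|\le C|\xi_n(a)-\xi_n(a')| .
\]
Outside a countable subset of $U$ we have $c\le|R|\le C$ and
$|R-R_n|\le C\lambda^{-n}$.
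\end{lemma}

\begin{proof}
Put $R_*=|R(a_*)|$. Take $N$ so large that the terms of \eqref{eq:R} with
$j\ge N$ always have absolute sum less than $R_*/4$, and that
$\lambda^NR_*/2>\max|b_i'|$. Take $U$ so small that the first $N$
branches are constant and $|R_N-R(a_*)|<R_*/4$ on $U$. Then
$R_*/2\le|R_n|\le3R_*/2$ on every $\omega\in\PP_n$. So the functions
$\xi_n-b_i$ are strictly monotone on $\omega$, all in the same direction,
which proves the claim about the pieces.

For $j<n$ we have $1+|\xi_j'|\le Cq_j\le C\lambda^{j-n}|\xi_n'|$ on
$\omega$. As $\xi_n$ is monotone,
\[
|a-a'|+|\xi_j(a)-\xi_j(a')|\le C\lambda^{j-n}|\xi_n(a)-\xi_n(a')| .
\]
Since $\log|\partial_xF_i|$ is Lipschitz, we obtain the distortion
estimate by summing over $j$.
\end{proof}

By Assumption~\ref{ass:trans}, countably many such $U$ cover all but
countably many parameters. We fix one of them.

The members of $\PP_n$ are the \emph{partition elements of generation
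$n$}. They are determined by their itineraries. An interval that occurs
in several generations is counted once for each. For $\omega\in\PP_n$ put
$q(\omega)=\inf_\omega q_n$. Both $q_n$ and $|\xi_n'|$ are comparable to
$q(\omega)$ on $\omega$, so
\begin{equation}\label{eq:length}
c\,\frac{|\xi_n(\omega)|}{q(\omega)}\le|\omega|\le
C\,\frac{|\xi_n(\omega)|}{q(\omega)}\le C\lambda^{-n}.
\end{equation}
If $\omega'\in\PP_{n+1}$ lies in $\omega$, then
$\lambda q(\omega)\le q(\omega')\le Cq(\omega)$. We often use the
following without comment: if $z$ is Lipschitz and $n$ is large in terms
of its Lipschitz constant, then $\xi_n-z$ is strictly monotone on
$\omega$, with slope comparable to $q(\omega)$.

\section{Counting partition elements}

Fix $m$ with $\lambda^m\ge16$. For each $a\in I$ choose data as in
Proposition~\ref{pro:spectral}, with $M$ so large that in addition the
following intervals all have length at least $1/M$:
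\begin{itemize}
\item the non-empty cylinders $Z_w(a)$ with $|w|=m$;
\item the components of $\Sigma_j(a)$ and of
$\mathbb R\setminus\Sigma_j(a)$, for each $j$.
\end{itemize}
Choose also open intervals $V_j\subset\Sigma_j(a)$ with rational
endpoints. A \emph{class} is the set of all parameters with given $r$,
$\sigma$, $M$, $V_1,\dots,V_r$. There are countably many classes, and
they cover $I$. We will not need them to be measurable. Fix a class $K$.

\begin{lemma}\label{lem:count}
Let $J\subset U$ be an interval and $Q\ge1$. The number of partition
elements $\omega$, of all generations, that meet $J\cap K$ and satisfy
$q(\omega)\le Q$ is at most $C(|J|Q+\sqrt Q)$. In particular,
\begin{equation}\label{eq:sum}
\sum_{\omega\in\PP_n,\ \omega\cap K\ne\emptyset}\frac1{q(\omega)}\le Cn .
\end{equation}
\end{lemma}

\begin{proof}
We first show that there is $\delta_1>0$ with the following property: if
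$\omega\in\PP_n$ and $|\xi_n(\omega)|<\delta_1$, then at most two
elements of $\PP_{n+m}$ inside $\omega$ meet $K$.

Suppose there were three. Then we have $\hat a_1,\hat a_2,\hat a_3\in
K\cap\omega$ and different words $w^1,w^2,w^3$ of length $m$ with
$\xi_n(\hat a_i)\in Z_{w^i}(\hat a_i)$. These cylinders have length at
least $1/M$, their endpoints are Lipschitz in the parameter, and
$|\omega|\le C\delta_1$. So for small $\delta_1$ the three disjoint
intervals $Z_{w^i}(\hat a_1)$ are non-empty, and each is at distance less
than $1/(2M)$ from $\xi_n(\hat a_1)$. This is impossible, since the
middle one has length at least $1/M$.

Call $\omega\in\PP_n$ \emph{marked} if $|\xi_n(\omega)|\ge\delta_1$ or
$n<N+m$. Let $A(Q)$ be the number of marked elements that meet $J$ and
have $q(\omega)\le Q$. By \eqref{eq:length}, marked elements with
$2^k\le q(\omega)<2^{k+1}$ have length comparable to $2^{-k}$. Each point
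lies in a bounded number of them, because $q$ grows by at least $\lambda$
per generation. Hence at most $C(|J|2^k+1)$ of them meet $J$. It follows
that $A(Q)\le C(|J|Q+\sqrt Q)$ for all $Q>0$, as $A(Q)=0$ for $Q<1$.

Now take an element that is to be counted, and go back through its
ancestors, $m$ generations at a time, until a marked element $\omega^*$
is reached. If this takes $j\ge0$ steps, then $q(\omega^*)\le16^{-j}Q$.
By the first part of the proof, at most $p^m2^j$ elements lead to a given
pair $(\omega^*,j)$. The total number is therefore at most
\[
p^m\sum_{j\ge0}2^jA(16^{-j}Q)\le C(|J|Q+\sqrt Q).
\]
For \eqref{eq:sum}, note that each dyadic range of $q(\omega)$
contributes at most $C$, and that $1\le q(\omega)\le\Lambda^n$.
\end{proof}

Estimate \eqref{eq:sum} is a version, restricted to one class, of the
summability condition (III) that is assumed in \cite{S2}.

\section{Proof of the Upper Bounds}

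\begin{proof}[Proof of Theorem~\ref{the:main}(i)]
It is enough to consider $E(y,\psi)\cap U\cap K$. Let $\omega\in\PP_n$
with $n$ large. The parameters in $\omega$ that hit the target at time
$n$ satisfy $|\xi_n-y|<\psi(q(\omega))$, so they form a set of diameter
at most $C\psi(q(\omega))/q(\omega)$. We have $f(Ct)\le Cf(t)$ for
$C\ge1$, and so Lemma~\ref{lem:count} gives
\[
\sum_{\omega\cap K\ne\emptyset}
f\Bigl(C\frac{\psi(q(\omega))}{q(\omega)}\Bigr)
\le C\sum_{k\ge0}2^kf\Bigl(\frac{\psi(2^k)}{2^k}\Bigr)<\infty,
\]
by Cauchy condensation. Apart from a countable set, every parameter under
consideration lies in infinitely many of these sets. Hence the measure is
zero.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{the:pressure}]
By uniform continuity, the oscillations of $\log|(T_a^k)'|$ and $S_kg_a$
on a cylinder of length $k$ are $o(k)$, uniformly in the cylinder. Let
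$s>\sup_as(a)$. For each $a$ we can then choose a rational $\tau'<\tau$,
an integer $k$, and positive rational lower bounds $d_w$ and $e_w$ for
$|(T_a^k)'|$ and $e^{S_kg_a}$ on the non-empty cylinders $Z_w(a)$,
$|w|=k$, such that
\[
\sum_w(d_we_w)^{-s}<e^{s\tau'k}.
\]
There are countably many such collections of data, the list of words
included. It suffices to consider the set $K'$ of parameters in $U$ that
share one of them.

Let $\omega\in\PP_n$ meet $K'$, with $n$ large. Its itinerary from time
$N$ consists of $i=\lfloor(n-N)/k\rfloor$ words $w^1,\dots,w^i$ from the
list, followed by fewer than $k$ symbols. On $K'\cap\omega$ the radius is
at most $\rho_n/\prod_je_{w^j}$, and $q(\omega)\ge c\prod_jd_{w^j}$. So
the parameters in $K'\cap\omega$ that hit at time $n$ form a set of
diameter at most $C\rho_n\prod_j(d_{w^j}e_{w^j})^{-1}$. The $s$-th powers
of these diameters add up to at most a constant times
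$\rho_n^se^{s\tau'n}$. This is summable in $n$, so the dimension is at
most $s$.
\end{proof}

\section{Asymptotic behaviour}

In this section we prove Theorem~\ref{the:count} for almost every
$a\in U\cap K$, which is enough. A \emph{step function} will mean a
piecewise constant function, bounded by $1$, whose number of jumps is
bounded by a constant that depends only on $K$.

We note two consequences of Proposition~\ref{pro:spectral}. First, $T_a$
maps every point of $\Sigma_j(a)$ other than the $b_i(a)$ into
$\Sigma_{\sigma(j)}(a)$. Second, for $\hat a\in K$,
\begin{equation}\label{eq:LY}
\|\LL_{\hat a}^nh\|_{\BV}\le C\|h\|_1+C\theta^n\|h\|_{\BV}.
\end{equation}
Taking $h=1$, we get $|T_{\hat a}^{-n}A|\le C|A|$ for measurable $A$.

\begin{lemma}\label{lem:shadow}
There is $\Gamma\ge2$ with the following property. Let $\hat a\in K$,
$k\ge0$, $t>0$, and let $v$ be a step function. For all $x$ outside a set
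of measure at most $C\Gamma^kt$,
\[
v(T_a^k(x))=v(T_{\hat a}^k(x))\qquad\text{whenever }|a-\hat a|\le t .
\]
\end{lemma}

\begin{proof}
Let $C_0\ge1$ be a Lipschitz constant for all $F_i$ and $b_i$, and put
$\Gamma=2C_0$. Remove the $x$ for which $T_{\hat a}^j(x)$ is within
$\Gamma^{j+1}t$ of some $b_i(\hat a)$ for some $j<k$. Remove also the $x$
for which $T_{\hat a}^k(x)$ is within $\Gamma^kt$ of a jump of $v$. The
removed set has measure at most $C\Gamma^kt$. For the remaining $x$,
induction shows that the two orbits use the same branches and that
$|T_a^j(x)-T_{\hat a}^j(x)|\le\Gamma^jt$ for $j\le k$.
\end{proof}

\begin{lemma}\label{lem:holder}
There is $\gamma>0$ such that for $a,\hat a\in K$ and every interval $B$,
both $|\mu_a^j(B)-\mu_{\hat a}^j(B)|$ and the Hausdorff distance between
$\Sigma_j(a)$ and $\Sigma_j(\hat a)$ are at most $C|a-\hat a|^\gamma$. If
$|a-\hat a|$ is small, the indicator functions of these two sets agree at
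all points at distance more than $C|a-\hat a|^\gamma$ from
$\partial\Sigma_j(\hat a)$.
\end{lemma}

\begin{proof}
Let $h=\one_{V_j}/|V_j|$. Since $\LL_a^kh$ vanishes outside
$\Sigma_{\sigma^k(j)}(a)$, we have $\ell_i(h)=0$ for $i\ne j$, and
$\ell_j(h)=1$. So if $k$ is a multiple of the order of $\sigma$, then
$\int h\cdot\one_B\circ T_a^k\dd x=\mu_a^j(B)+O(\theta^k)$, and likewise
for $\hat a$. Lemma~\ref{lem:shadow} gives
\[
|\mu_a^j(B)-\mu_{\hat a}^j(B)|\le C\theta^k+C\Gamma^k|a-\hat a| ,
\]
and we choose $k$ with $\Gamma^k$ comparable to $|a-\hat a|^{-1/2}$.

Suppose that $x\in\Sigma_j(a)$ has distance $t$ to $\Sigma_j(\hat a)$.
The interval $(x-t,x+t)$ has $\mu_{\hat a}^j$-measure zero and
$\mu_a^j$-measure at least $t/M^2$. By symmetry, this bounds the
Hausdorff distance. The last claim follows, since the gaps of both sets
have length at least $1/M$.
\end{proof}

Take $\iota\in(0,1)$ with $\Gamma^\iota<\lambda^{1-\iota}$, and put
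$l(n)=n-\lfloor\iota n\rfloor$. This is non-decreasing in $n$. We
consider only $n\ge n_0$, where $l(n_0)\ge N$. In every partition element
$\omega$ that meets $K$, fix a point $\hat a_\omega\in K\cap\omega$.

We use the measure $\mathrm d\nu=|R|\dd a$ on $U$. It is comparable to
Lebesgue measure, and it removes the factor $R_n$ from changes of
variable.

\begin{lemma}\label{lem:transfer}
There is $\kappa>0$ with the following property. Let $N\le i\le n$, and
let $\omega\in\PP_{l(n)}$ meet $K$. Let $u,v$ be step functions with
$\int u\dd\mu^j_{\hat a_\omega}=0$ for all $j$. Then
\[
\Bigl|\int_\omega v(\xi_i)\,u(\xi_n)\dd\nu\Bigr|
\le C\theta^{n-i}\|u\|_1|\omega|+C\frac{e^{-\kappa n}}{q(\omega)} .
\]
\end{lemma}

\begin{proof}
Write $l=l(n)$, $T=T_{\hat a_\omega}$ and $\LL=\LL_{\hat a_\omega}$.
Choose $\kappa$ so that
$\Gamma^{n-l}\lambda^{-l}+\theta^{n-l}\le Ce^{-\kappa n}$.

If $i<l$, then $v(\xi_i)$ is a step function of $\xi_l$ on $\omega$,
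because $\xi_i$ and $\xi_l$ are both monotone. Moreover
$\theta^{n-l}|\omega|\le Ce^{-\kappa n}/q(\omega)$. So this case follows
from the case $i=l$, and we may assume that $i\ge l$.

Let $h=1/(q_l\circ\xi_l^{-1})$ on $\xi_l(\omega)$ and $h=0$ elsewhere. By
Lemma~\ref{lem:distortion}, $\|h\|_{\BV}\le C/q(\omega)$ and
$\|h\|_1\le C|\omega|$. We make three changes in the integral.
\begin{itemize}
\item Replace $|R|$ by $|R_l|=|\xi_l'|/q_l$. The error is at most
$C\lambda^{-l}|\omega|$.
\item Substitute $x=\xi_l(a)$. Then $|R_l|\dd a=h\dd x$,
$\xi_i(a)=T_a^{i-l}(x)$ and $\xi_n(a)=T_a^{n-l}(x)$.
\item Replace $T_a$ by $T$. By Lemma~\ref{lem:shadow} with $t=|\omega|$,
the error is at most $C\Gamma^{n-l}\lambda^{-l}/q(\omega)$.
\end{itemize}
We are left with
\[
\int h\cdot v\circ T^{i-l}\cdot u\circ T^{n-l}\dd x
=\int u\,\LL^{n-i}(v\,\LL^{i-l}h)\dd x .
\]
Since $u$ is orthogonal to every $\phi_j$,
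Proposition~\ref{pro:spectral} and \eqref{eq:LY} bound the absolute value
of this by
\[
C\|u\|_1\theta^{n-i}\|\LL^{i-l}h\|_{\BV}
\le C\|u\|_1\bigl(\theta^{n-i}|\omega|+\theta^{n-l}/q(\omega)\bigr).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:count}]
Let $U_n$ be the union of the $\omega\in\PP_{l(n)}$ that meet $K$, and
put $\hat a_n(a)=\hat a_\omega$ for $a$ in such an $\omega$. All but
countably many $a\in U\cap K$ lie in every $U_n$, and
$|a-\hat a_n(a)|\le C\lambda^{-l(n)}$.

\emph{Step 1: freezing the parameter.} Consider the event that
$\xi_n(a)$ is within $n^{-3}$ of an endpoint of $B_n(\hat a_n)$ or of a
point of some $\partial\Sigma_j(\hat a_n)$. In an element
$\omega\in\PP_n$ that meets $K$, it has measure at most
$Cn^{-3}/q(\omega)$. By \eqref{eq:sum} and the Borel--Cantelli lemma, it
occurs only finitely often for almost every $a\in U\cap K$. For such $a$
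and large $n$, Lemma~\ref{lem:holder} and the H\"older continuity of the
endpoints give
\begin{equation}\label{eq:freeze}
\one_{\Sigma_j(a)}(\xi_n)=\one_{\Sigma_j(\hat a_n)}(\xi_n),\qquad
\one_{B_n(a)}(\xi_n)=\one_{B_n(\hat a_n)}(\xi_n),
\end{equation}
and $\xi_n(a)$ lies in at most one $\Sigma_j(a)$. Moreover,
\begin{equation}\label{eq:freeze2}
\sum_n\bigl|\mu_a^{j_n}(B_n(a))-\mu_{\hat a_n}^{j_n}(B_n(\hat a_n))\bigr|
<\infty
\end{equation}
for any choice of indices $j_n$, as the terms are exponentially small.

\emph{Step 2: entering the support.} Apply Lemma~\ref{lem:transfer} with
$i=N$, $v=1$, and $u$ the indicator function of the complement of
$\bigcup_j\Sigma_j(\hat a_\omega)$. By \eqref{eq:sum}, the resulting
bounds are summable over $\omega$ and $n$. Together with
\eqref{eq:freeze}, this shows that for almost every $a\in U\cap K$ we
have $\xi_n(a)\in\bigcup_j\Sigma_j(a)$ for all large $n$. For all but
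countably many $a$, the orbit avoids the points $b_i(a)$ from time $N$
on, so the index is permuted by $\sigma$ at each step. This proves the
first statement.

\emph{Step 3: the variance.} Fix $j$. For $a\in U_n$, write
$\hat a=\hat a_n(a)$ and put
\[
p_n(a)=\mu_{\hat a}^{\sigma^n(j)}(B_n(\hat a)),\qquad
u_n=\one_{\Sigma_{\sigma^n(j)}(\hat a)}\cdot
\bigl(\one_{B_n(\hat a)}-p_n(a)\bigr),
\]
and $Y_n(a)=u_n(\xi_n(a))$. Outside $U_n$, let $p_n=Y_n=0$. The step
function $u_n$ has integral zero for every $\mu^i_{\hat a}$, and
$\|u_n\|_1\le(M+1)p_n$. Also $Y_n+p_n\ge0$.

Let $\tilde\Phi_n=\sum_{n_0\le i\le n}p_i$. For integers $0\le s<t$, let
$\chi_n$ be the indicator function of $\{s\le\tilde\Phi_n<t\}$. Then
$\sum_n\chi_np_n\le t-s+1$. If $n_0\le i\le n$, then $\chi_i$, $\chi_n$,
$u_i$ and $u_n$ do not depend on $a$ within an element of $\PP_{l(n)}$
that meets $K$. Hence Lemma~\ref{lem:transfer} and \eqref{eq:sum} give
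\[
\Bigl|\int\chi_iY_i\,\chi_nY_n\dd\nu\Bigr|
\le C\theta^{n-i}\int\chi_np_n\dd\nu+Cne^{-\kappa n}.
\]
Summing over $i\le n\le k$, we get
$\int(\sum_{n\le k}\chi_nY_n)^2\dd\nu\le C(t-s)$ for every $k$.

Put $H_t=\sum_{n:\,\tilde\Phi_n<t}Y_n$. The sum exists in
$(-\infty,\infty]$, since $Y_n+p_n\ge0$ and the corresponding $p_n$ add
up to at most $t$. By Fatou's lemma it is finite almost everywhere, and
\[
\int(H_t-H_s)^2\dd\nu\le C(t-s),\qquad 0\le s<t .
\]
The theorem of G\'al and Koksma \cite{GK} states that such a bound
implies $H_t=O(t^{1/2}\log^{3/2+\varepsilon}t)$ almost everywhere, as
$t\to\infty$.

\emph{Step 4: conclusion.} If $t-1\le\tilde\Phi_k<t$, then
\[
H_{t-1}+t-2\le\sum_{n\le k}(Y_n+p_n)\le H_t+t .
\]
Now take $a\in U\cap K$ outside the null sets above, and let $j$ be its
index from Step 2. By \eqref{eq:freeze},
$Y_n+p_n=\one_{B_n(a)}(\xi_n(a))$ for large $n$. By \eqref{eq:freeze2},
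$\tilde\Phi_k-\Phi_k$ is bounded. The formula follows.
\end{proof}

\section{Large images}

For Hausdorff measures, almost sure statements do not suffice. We need
images that reach the target exactly, even when it lies on the boundary
of the support.

By Baire's theorem, some class $K$ is dense in an open interval
$I_0\subset U$. We fix such $K$ and $I_0$. Every partition element that
meets an open interval $J\subset I_0$ then meets $J\cap K$.

\begin{lemma}\label{lem:long}
There are $\delta_0>0$ and, for large $Q$, finite families $\OO_Q$ of
intervals with mutual distances at least $c/Q$, such that:
\begin{enumerate}
\item[(i)] each $\Omega\in\OO_Q$ lies in a partition element of some
generation $l$, with $|\xi_l(\Omega)|\ge\delta_0$ and $Q\le q_l\le CQ$ on
$\Omega$;
\item[(ii)] each interval $J\subset I_0$ contains at least $c|J|Q$
members of $\OO_Q$, if $Q$ is large enough depending on $J$.
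\end{enumerate}
\end{lemma}

\begin{proof}
Consider the partition elements $\omega$ with $q(\omega)\ge Q$ whose
parent has $q<Q$. They are disjoint and cover $U$ up to a finite set. If
$l$ is the generation of $\omega$, then $q_l\le CQ$ on $\omega$.

By Lemma~\ref{lem:count}, at most $C|J|Q$ of them meet the interior of
$J$ when $Q$ is large. By \eqref{eq:length}, those with
$|\xi_l(\omega)|<3\delta_0$ cover at most $C\delta_0|J|$ of $J$. Fix
$\delta_0$, independently of $J$, so that this is at most $|J|/2$. The
other elements have length at most $C/Q$, so at least $c|J|Q$ of them are
contained in $J$.

In each $\omega$ with $|\xi_l(\omega)|\ge3\delta_0$, let $\Omega$ be the
preimage of the middle third of $\xi_l(\omega)$. Its distance to
$\partial\omega$ is at least $c/Q$.
\end{proof}

\begin{lemma}\label{lem:hit}
Let $y$ be Lipschitz with $y(a)\in\supp\mu_a$ for almost every
$a\in I_0$. Let $\delta>0$ and $k_1\ge r$. Every subinterval of $I_0$
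contains a compact interval $I_1$ for which there are $k_0$, $l_0$ and
$\eta>0$ with the following property.

Let $\Omega\subset I_1$ be an interval inside a partition element of
generation $l\ge l_0$, with $|\xi_l(\Omega)|\ge\delta$. Then for some
$k\in[k_0,k_0+k_1)$ there is an interval $\Omega'\subset\Omega$, inside a
partition element of generation $l+k$, which $\xi_{l+k}-y$ maps onto
$(0,\eta)$ or onto $(-\eta,0)$. If $r=1$, this holds for every
$k\in[k_0,k_0+k_1)$.
\end{lemma}

\begin{proof}
\emph{Choice of $k_0$.} Let $\hat a\in K$, and let $W$ be an interval of
length at least $\delta/3$. Then $\ell_j(\one_W)\ge\delta/(3r)$ for some
$j$. By Proposition~\ref{pro:spectral} there is $k_0$, depending only on
$\delta$ and $K$, such that
\begin{equation}\label{eq:cover}
\LL_{\hat a}^k\one_W\ge\frac{\delta}{6rM}
\quad\text{a.e.\ on }\Sigma_{\sigma^k(j)}(\hat a),\qquad k\ge k_0 .
\end{equation}

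\emph{Choice of $I_1$.} By Lemma~\ref{lem:holder}, the map
$a\mapsto\Sigma_i(a)$ extends from $K\cap I_0$ to a map
$a\mapsto\Sigma_i^*(a)$ on $I_0$ that is continuous in the Hausdorff
metric. Passing to the limit, we see that $V_i\subset\Sigma_i^*(a)$, and
that $T_a$ maps $\Sigma^*_i(a)\setminus\{b_0(a),\dots,b_p(a)\}$ into
$\Sigma^*_{\sigma(i)}(a)$. Consider the finitely many conditions
\[
y(a)\in\Sigma_i^*(a),\qquad z_w^-(a)<z_w^+(a),\qquad
z_w^-(a)\le G_w(a,y(a))\le z_w^+(a),
\]
where $1\le i\le r$ and $|w|<k_0+k_1$. Each defines an open or a closed
subset of $I_0$, and the boundary of such a set is nowhere dense. Let
$I_1$ be a compact interval that misses all these boundaries. Then each
condition holds everywhere or nowhere on $I_1$. By compactness, the
non-empty $Z_w(a)$ with $a\in I_1$ and $|w|<k_0+k_1$ have length at least
some $\delta_2>0$. Put $\eta=\frac14\min\{\delta,\delta_2\}$.

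\emph{The target is in the right cycle.} Given $\Omega$, take
$\hat a\in K\cap\Omega$. Let $W$ be the middle third of $\xi_l(\Omega)$,
and let $j$ be as in \eqref{eq:cover}. Put $j'=\sigma^{k_0}(j)$. The set
of $x\in W$ with $T_{\hat a}^{k_0}(x)\in V_{j'}$ has measure at least
$\delta|V_{j'}|/(6rM)$. Apply Lemma~\ref{lem:shadow} with
$t=|\Omega|\le C\lambda^{-l}$. For large $l$, it shows that
$\xi_{l+k_0}(a)\in V_{j'}$ for a set of $a\in\Omega$ of positive measure.

Among these, choose $a$ such that $X(a)$ is typical for $\mu_a$,
$y(a)\in\supp\mu_a$, and the orbit avoids the points $b_i(a)$ from time
$N$ on. This orbit eventually stays in the closed set
$\bigcup_n\Sigma^*_{\sigma^n(j)}(a)$, which must then contain
$\supp\mu_a$. Hence $y(a)\in\Sigma_i^*(a)$ for some $i$ in the cycle of
$j$. By the choice of $I_1$, it follows that
$y(\hat a)\in\Sigma_i(\hat a)$.

\emph{Reaching the target.} Take $k\in[k_0,k_0+k_1)$ with
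$\sigma^k(j)=i$. If $r=1$, any $k$ in this range will do. By
\eqref{eq:cover}, there is a word $w$ of length $k$ such that $y(\hat a)$
is in the closure of $T_{\hat a}^k(W\cap Z_w(\hat a))$. Put
$z(a)=G_w(a,y(a))$, which is Lipschitz by \eqref{eq:G}. Then $z(\hat a)$
is in the closure of $W\cap Z_w(\hat a)$. By the choice of $I_1$, we have
$z_w^-\le z\le z_w^+$ and $z_w^+-z_w^-\ge4\eta$ on all of $I_1$.

Suppose that $z_w^+(\hat a)\ge z(\hat a)+2\eta$. The other case,
$z_w^-(\hat a)\le z(\hat a)-2\eta$, is symmetric. On $\Omega$ the
functions $z$ and $z_w^+$ vary by at most $C\lambda^{-l}$. So for large
$l$ we have
\[
(z(a),z(a)+\eta)\subset Z_w(a),\qquad a\in\Omega,
\]
and the monotone function $\xi_l-z$ takes all values in $[0,\eta]$ on
$\Omega$. The interval on which $0<\xi_l-z<\eta$ therefore lies in one
partition element of generation $l+k$. The inverse of $G_w(a,\cdot)$
sends $\xi_l(a)$ to $\xi_{l+k}(a)$ and $z(a)$ to $y(a)$. Hence, on this
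interval, $\xi_{l+k}-y$ has constant sign and
\[
\xi_l-z\le|\xi_{l+k}-y|\le\Lambda^k(\xi_l-z).
\]
As $\xi_{l+k}-y$ is also monotone there, a subinterval $\Omega'$ has the
required property.
\end{proof}

\section{Proof of the Lower Bound in Theorem~\ref{the:main}}

Assume the hypotheses of Theorem~\ref{the:main}(ii), and write
$E=E(y,\psi)$.

\subsection{Lebesgue measure}
Suppose that $f(t)/t$ is bounded. Then $\Hm^f$ is a multiple of Lebesgue
measure and $\sum\psi(q)/q=\infty$. Since $\psi$ is monotone,
$\sum\psi(\Lambda^n)$ diverges along every arithmetic progression.

Let $B_n(a)$ be the open interval with centre $y(a)$ and radius
$\psi(\Lambda^n)$, which is at most $\psi(q_n(a))$. For almost every $a$
we have $y(a)\in\supp\mu_{a,n}$ for all $n$ in some arithmetic
progression. For these $n$, Proposition~\ref{pro:spectral}(ii) bounds
$\mu_{a,n}(B_n(a))$ from below by a constant, depending on $a$, times
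$\psi(\Lambda^n)$. Hence $\Phi_k(a)\to\infty$, and
Theorem~\ref{the:count} shows that $E$ has full Lebesgue measure.

\subsection{Hausdorff measure}
Suppose that $f(t)/t\to\infty$ as $t\to0$. Given a non-trivial interval
$J$, choose $U\subset J$, then $K$ and $I_0$, and then $I_1$ by
Lemma~\ref{lem:hit} with $\delta=\delta_0$ and $k_1=r$. It suffices to
show that $\Hm^f(E\cap I_1)=\infty$.

Let $k$ be large, and let $\Omega\in\OO_{2^k}$ be contained in $I_1$.
Lemma~\ref{lem:hit} gives a time $n\ge ck$ and an interval
$\Omega'\subset\Omega$ on which $q_n\le C2^k$, and on which $|\xi_n-y|$
takes all values in $(0,\eta)$. Since $\min\{\eta,\psi\}\ge c\psi$, the
interval $\Omega'$ contains a ball $B(x_\Omega,\varrho_k)$ of radius
\[
\varrho_k=c\,\psi(C2^k)\,2^{-k},
\]
on which $|\xi_n-y|<\psi(q_n)$. The limsup set of all these balls is
contained in $E$. By condensation, $\sum_k2^kf(\varrho_k)=\infty$.

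The mass transference principle \cite[Theorem~3]{BV} says the following.
Let balls $B(x_i,\varrho_i)$ have centres in $I_1$ and radii tending to
zero. If $\limsup B(x_i,f(\varrho_i))$ has full Lebesgue measure in
$I_1$, then $\limsup B(x_i,\varrho_i)$ has full $\Hm^f$-measure in $I_1$.
It remains to verify its hypothesis.

The centres at level $k$ are separated by $c_12^{-k}$, for some $c_1>0$.
Put
\[
\Delta_k=\min\{f(\varrho_k),\,c_12^{-k-1}\},\qquad t_k=2^k\Delta_k ,
\]
so that $\sum t_k=\infty$. For an interval $J'\subset I_1$, let $A_k$ be
the union of the disjoint balls $B(x_\Omega,\Delta_k)$ of level $k$ with
$x_\Omega\in J'$. For large $k$, their number is comparable to $|J'|2^k$,
by Lemma~\ref{lem:long}. Thus $|A_k|$ is comparable to $|J'|t_k$.

If $k<k'$, each ball of $A_k$ meets at most $C(2^{k'}\Delta_k+1)$ balls
of $A_{k'}$. Hence
\[
|A_k\cap A_{k'}|\le C|J'|\bigl(t_kt_{k'}+2^{k-k'}t_{k'}\bigr).
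\]
The Kochen--Stone inequality \cite{KS} now gives
\[
|\limsup A_k|\ge\limsup_{n\to\infty}
\frac{(\sum_{k\le n}|A_k|)^2}{\sum_{k,k'\le n}|A_k\cap A_{k'}|}
\ge c|J'| ,
\]
where the sums start at a large index and $c$ does not depend on $J'$.
The set $\limsup A_k$ lies in the closure of $J'$. By Lebesgue's density
theorem, $\limsup B(x_\Omega,f(\varrho_k))$ has full measure in $I_1$.
This completes the proof of Theorem~\ref{the:main}.

\section{Proof of the Lower Bound in Theorem~\ref{the:pressure}}

Fix $\tilde a\in I$ and $0<s<s(\tilde a)$. Put $P=P_{\tilde a}(s)$, and
take $\varepsilon>0$ with $P>s\tau+2\varepsilon$. We show that the
dimension is at least $s$.

\subsection{A horseshoe}

\begin{lemma}\label{lem:horseshoe}
There are a non-trivial compact interval $V$, a set $\WW$ of at least
three words of the same length $k_1$, numbers $d_w,e_w\ge1$, and an
interval $J$ that is a neighbourhood of $\tilde a$ in $I$, such that the
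following holds for all $a\in J$.

The intervals $G_w(a,V)$, $w\in\WW$, lie in $V\cap Z_w(a)$ and have
mutual distances bounded below uniformly in $a$. On $G_w(a,V)$ we have
$|(T_a^{k_1})'|\le d_w$ and $e^{S_{k_1}g_a}\le e_w$. Moreover,
\begin{equation}\label{eq:D}
D:=\sum_{w\in\WW}(d_we_w)^{-s}>e^{(s\tau+\varepsilon)k_1}.
\end{equation}
\end{lemma}

\begin{proof}
We first work with $T=T_{\tilde a}$ and omit the parameter. Choose $k$
with $e^{kP}>2$, and let $\delta'$ be the smallest length of a non-empty
$Z_v$ with $|v|=k$. Let $\zeta_n$ be the sum in the definition of $P$,
and let $\zeta_n^*$ be the part of it with $|T^n(Z_w)|\ge\delta'$.

All terms of these sums are at most $1$, and an interval shorter than
$\delta'$ meets at most two of the $Z_v$. Hence
$\zeta_{n+k}\le2\zeta_n+p^k\zeta_n^*$, and so
$\limsup\frac1n\log\zeta_n^*=P$. Every open interval of length at least
$\delta'$ contains a member of a fixed finite family of compact
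intervals. Therefore there is one such interval $V$ with the following
property: for infinitely many $n$, the words $w$ of length $n$ with
$V\subset T^n(Z_w)$ contribute at least $e^{n(P-\varepsilon)}$ to
$\zeta_n$.

Since $r=1$ and $\Sigma_1=[0,1]$, Proposition~\ref{pro:spectral} gives
$k'$ such that the open intervals $T^{k'}(Z_v\cap\operatorname{int}V)$,
$|v|=k'$, cover $[0,1]$ up to a finite set. For the words $w$ above, the
intervals $G_w(V)\subset Z_w$ are disjoint. So all but at most $2p^{k'}$
of them avoid the endpoints of these open intervals, and hence lie in one
of them. For each such $w$ we obtain a word $vw$ with
$G_{vw}(V)\subset Z_{vw}\cap\operatorname{int}V$.

Let $\WW$ consist of these words, so that $k_1=n+k'$. Let $d_{vw}$ and
$e_{vw}$ be slightly larger than the suprema of $|(T^{k_1})'|$ and
$e^{S_{k_1}g}$ on $G_{vw}(V)$. Oscillations on cylinders are $o(n)$, so
$D\ge e^{n(P-\varepsilon)-o(n)}$. For large $n$ this gives \eqref{eq:D},
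and also $\#\WW\ge3$. All the conditions persist for $a$ near $\tilde a$.
\end{proof}

The intervals $G_w(a,V)$ are disjoint subsets of $V$, so
$\sum_wd_w^{-1}\le1$. Since $D>1$, it follows that $s<1$.

\subsection{Construction of a Cantor set}

Choose $U\subset J$, and then $K$ and $I_0$ as before. Now $r=1$, and
Lemma~\ref{lem:hit} applies to every Lipschitz target.

Call a compact interval $\Omega$ \emph{full}, of generation $l$, if it
lies in an element of $\PP_l$ and $\xi_l(\Omega)=V$. If $v$ is a
concatenation of words from $\WW$, then $G_v(a,V)\subset Z_v(a)$, and the
endpoints of this interval are Lipschitz in $a$, by \eqref{eq:G}. So if
$l$ is large and $\xi_l$ crosses $G_v(a,V)$ within an element of $\PP_l$,
then the parameters with $\xi_l(a)\in G_v(a,V)$ form a full interval of
generation $l+|v|$.

Take $w',w,w''\in\WW$ such that $G_w(a,V)$ lies between $G_{w'}(a,V)$ and
$G_{w''}(a,V)$. The fixed point $y^*(a)$ of $G_w(a,\cdot)$ is Lipschitz
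in $a$, by \eqref{eq:G}. Apply Lemma~\ref{lem:hit} to $y^*$, with
$\delta=\delta_0$, and fix $i$ with $\lambda^{-i}<\eta/2$. Let $w^i$
denote $w$ repeated $i$ times. The intervals $G_{w^iw'}(a,V)$ and
$G_{w^iw''}(a,V)$ lie on opposite sides of $y^*(a)$. They are within
$\eta/2$ of it, and at a distance from it that is bounded below. So one
of them is crossed on the interval $\Omega'$ of the lemma. Consequently,
for large $Q$, each member of $\OO_Q$ in $I_1$ contains a full interval,
of some generation $l$, on which $Q\le q_l\le CQ$.

Apply Lemma~\ref{lem:hit} once more inside this $I_1$, now to $y$, with
$\delta=|V|$ and with $k_1$ the length of the words in $\WW$. From now on
$I_1$, $k_0$ and $\eta$ refer to this second application. We may assume
that $|I_1|\le1$.

\begin{lemma}\label{lem:step}
There is a constant $C_1$ such that for every non-trivial interval
$H\subset I_1$ there are arbitrarily large $n$ with the following
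property. There are finitely many disjoint compact intervals
$H'\subset H$, each inside an element of $\PP_n$, and positive weights
$\pi(H')$ with sum $1$, such that:
\begin{enumerate}
\item[(i)] $|\xi_n(a)-y(a)|<\rho_ne^{-S_ng_a(X(a))}$ on each $H'$;
\item[(ii)] $\pi(H')\le|H'|^s$;
\item[(iii)] if an interval $A$ meets at least two of the $H'$, then the
total weight of those that it meets is at most $C_1(|A|/|H|)^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large $Q\ge1/|H|$. By the above and Lemma~\ref{lem:long}, $H$
contains $t\ge c|H|Q$ full intervals $\Omega$ with mutual distances at
least $c/Q$. Each has $q_l\le CQ$, where $l=l(\Omega)$ is its generation.

For $\mathbf w=(w^1,\dots,w^i)\in\WW^i$ write
$d_{\mathbf w}=\prod_jd_{w^j}$ and $e_{\mathbf w}=\prod_je_{w^j}$. Put
$\Omega(\emptyset)=\Omega$ and
\[
\Omega(\mathbf w,w)=
\{\,a\in\Omega(\mathbf w):\xi_{l+ik_1}(a)\in G_w(a,V)\,\},\qquad w\in\WW.
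\]
Then $\Omega(\mathbf w)$ is full, of generation $l+ik_1$, and
$q_{l+ik_1}\le CQd_{\mathbf w}$ on it. By the separation in
Lemma~\ref{lem:horseshoe}, its children $\Omega(\mathbf w,w)$ have mutual
distances at least $c/(Qd_{\mathbf w})$.

Take $n$ very large, with $\rho_n\ge e^{-(\tau+\varepsilon/2)n}$. For
each $\Omega$, choose $i$ with $n-l-ik_1\in[k_0,k_0+k_1)$, and let
$\mathbf w\in\WW^i$. By Lemma~\ref{lem:hit}, $|\xi_n-y|$ takes all values
in $(0,\eta)$ on a subinterval of $\Omega(\mathbf w)$ that lies in an
element of $\PP_n$. On this subinterval we have
$q_n\le C_Qd_{\mathbf w}$ and $e^{S_ng_a(X(a))}\le C_Qe_{\mathbf w}$,
where $C_Q$ denotes constants that may depend on $Q$ but not on $n$. So
it contains a compact interval $H'$ that satisfies (i) and
\[
|H'|\ge C_Q^{-1}\rho_n(d_{\mathbf w}e_{\mathbf w})^{-1}.
\]
Put $\pi(H')=t^{-1}D^{-i}(d_{\mathbf w}e_{\mathbf w})^{-s}$. These
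weights add up to $1$. By \eqref{eq:D}, and since $s<1$,
\[
\pi(H')|H'|^{-s}\le C_QD^{-i}\rho_n^{-s}\le C_Qe^{-\varepsilon n/2},
\]
which gives (ii) for large $n$.

We turn to (iii). If $A$ meets two different $\Omega$, then it meets at
most $C|A|Q$ of them. The weight is then at most
$\min\{1,C|A|/|H|\}\le C(|A|/|H|)^s$.

Otherwise, let $\Omega(\mathbf v)$ be the deepest interval of the tree
that contains all the $H'$ that meet $A$. Then $A$ meets two of its
children, so $|A|\ge c/(Qd_{\mathbf v})$. Since $D>1$, $e_{\mathbf v}\ge1$
and $|H|Q\ge1$, the weight is at most
\[
t^{-1}d_{\mathbf v}^{-s}\le C\,\frac{(Q|A|)^s}{|H|Q}
\le C\Bigl(\frac{|A|}{|H|}\Bigr)^s. \qedhere
\]
\end{proof}

Start with $H=I_1$, and apply Lemma~\ref{lem:step} repeatedly to every
interval obtained, with times $n$ that tend to infinity. By (i), the
resulting Cantor set is contained in the set of
Theorem~\ref{the:pressure}.

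\subsection{Estimating the Hausdorff dimension}

Define a measure $\mu$ on the Cantor set by $\mu(I_1)=|I_1|^s$ and
$\mu(H')=\pi(H')\mu(H)$. By (ii), $\mu(H)\le|H|^s$ for every interval $H$
of the construction.

Let $A$ be an interval. If it meets at most one interval on each level,
then $\mu(A)=0$, since the lengths tend to zero. Otherwise, consider the
first level on which it meets at least two. All the intervals that it
meets on this level have the same parent $H$, and (iii) gives
\[
\mu(A)\le C_1\Bigl(\frac{|A|}{|H|}\Bigr)^s\mu(H)\le C_1|A|^s .
\]
The mass distribution principle shows that the dimension is at least $s$.
As $\tilde a$ and $s<s(\tilde a)$ were arbitrary,
Theorem~\ref{the:pressure} is proved.

\begin{thebibliography}{00}

\bibitem{AP} M. Aspenberg, T. Persson, {\em Shrinking targets in
parametrised families}, Mathematical Proceedings of the Cambridge
Philosophical Society 166 (2019), 265--295; arXiv:1603.01116.

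\bibitem{BC} M. Benedicks, L. Carleson, {\em On iterations of $1-ax^2$ on
$(-1,1)$}, Annals of Mathematics 122 (1985), 1--25.

\bibitem{Beresnevich} V. Beresnevich, {\em On approximation of real
numbers by real algebraic numbers}, Acta Arithmetica 90 (1999), 97--112.

\bibitem{BV} V. Beresnevich, S. Velani, {\em A mass transference
principle and the Duffin--Schaeffer conjecture for Hausdorff measures},
Annals of Mathematics 164 (2006), 971--992.

\bibitem{BG} A. Boyarsky, P. G\'ora, {\em Laws of Chaos}, Birkh\"auser,
Boston, 1997.

\bibitem{CHW} M. Coons, M. Hussain, B.-W. Wang, {\em A dichotomy law for
the Diophantine properties in $\beta$-dynamical systems},
arXiv:1604.00747.

\bibitem{GK} I. S. G\'al, J. F. Koksma, {\em Sur l'ordre de grandeur des
fonctions sommables}, Indagationes Mathematicae 12 (1950), 192--207.

\bibitem{He} Y. He, {\em Dichotomy laws for the Hausdorff measure of
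shrinking target sets in $\beta$-dynamical systems}, arXiv:2411.16045.

\bibitem{HV1} R. Hill, S. Velani, {\em The ergodic theory of shrinking
targets}, Inventiones Mathematicae 119 (1995), 175--198.

\bibitem{HV2} R. Hill, S. Velani, {\em Metric Diophantine approximation
in Julia sets of expanding rational maps}, Publications Math\'ematiques
de l'IH\'ES 85 (1997), 193--216.

\bibitem{Hofbauer} F. Hofbauer, {\em Local dimension for piecewise
monotonic maps on the interval}, Ergodic Theory and Dynamical Systems 15
(1995), 1119--1142.

\bibitem{HK} F. Hofbauer, G. Keller, {\em Ergodic properties of invariant
measures for piecewise monotonic transformations}, Mathematische
Zeitschrift 180 (1982), 119--140.

\bibitem{HHL} Z.-N. Hu, J.-J. Huang, B. Li, {\em Shrinking targets versus
recurrence: a survey on the Hausdorff dimension theory},
arXiv:2610.19546.

\bibitem{Keller} G. Keller, {\em Piecewise monotonic transformations and
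exactness}, S\'eminaire de Probabilit\'es, Universit\'e de Rennes, 1978.

\bibitem{KS} S. Kochen, C. Stone, {\em A note on the Borel--Cantelli
lemma}, Illinois Journal of Mathematics 8 (1964), 248--251.

\bibitem{Kowalski} Z. S. Kowalski, {\em Invariant measure for piecewise
monotonic transformation has a positive lower bound on its support},
Bulletin de l'Acad\'emie Polonaise des Sciences 27 (1979), 53--57.

\bibitem{LPWW} B. Li, T. Persson, B. Wang, J. Wu, {\em Diophantine
approximation of the orbit of 1 in the dynamical system of beta
expansions}, Mathematische Zeitschrift 276 (2014), 799--827.

\bibitem{LWW} F. L\"u, B. Wang, J. Wu, {\em Diophantine analysis of the
expansions of a fixed point under continuum many bases},
arXiv:2103.00546.

\bibitem{LW} F. L\"u, J. Wu, {\em Diophantine analysis in beta-dynamical
systems and Hausdorff dimensions}, Advances in Mathematics 290 (2016),
919--937.

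\bibitem{Persson} T. Persson, {\em Typical points and families of
expanding interval mappings}, arXiv:1505.07211.

\bibitem{PS} T. Persson, J. Schmeling, {\em Dyadic Diophantine
approximation and Katok's horseshoe approximation}, Acta Arithmetica 132
(2008), 205--230.

\bibitem{Philipp} W. Philipp, {\em Some metrical theorems in number
theory}, Pacific Journal of Mathematics 20 (1967), 109--127.

\bibitem{Rychlik} M. Rychlik, {\em Bounded variation and invariant
measures}, Studia Mathematica 76 (1983), 69--80.

\bibitem{S1} D. Schnellmann, {\em Typical points for one-parameter
families of piecewise expanding maps of the interval}, Discrete and
Continuous Dynamical Systems 31 (2011), 877--911.

\bibitem{S2} D. Schnellmann, {\em Law of iterated logarithm and
invariance principle for one-parameter families of interval maps},
Probability Theory and Related Fields 162 (2015), 365--409.

\end{thebibliography}
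\end{document}
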